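\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
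\DeclareMathOperator{\IA}{IA}

\begin{document}

\title{The cohomological dimension of Torelli groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina, Bux and Margalit proved that the Torelli subgroup of $\Out(F_n)$ has cohomological dimension $2n-4$. We determine the cohomological dimension of the Torelli subgroup of $\Out(A_\Gamma)$ for every right-angled Artin group $A_\Gamma$, over the integers and over every field. The answer is a closed formula involving the homology of full subcomplexes of the flag complex of $\Gamma$. It is always realised by a copy of the commutator subgroup of a right-angled Coxeter group. We give two applications: the integral dimension can exceed the rational dimension by any amount, and the Torelli group has a finite classifying space exactly when $A_\Gamma$ has no commutator transvections.
\end{abstract}

\maketitle
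\tableofcontents

\section{Introduction}

\subsection{Overview of results}\label{ss:overview}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The \emph{right-angled Artin group} (RAAG) $A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. Its \emph{Torelli group} is
\[\T_\Gamma=\ker\big(\Out(A_\Gamma)\to \operatorname{GL}(H_1(A_\Gamma;\Z))\big),\]
and $\IA_\Gamma$ is the preimage of $\T_\Gamma$ in $\Aut(A_\Gamma)$. When $A_\Gamma$ is free of rank $n\geq3$, Bestvina--Bux--Margalit \cite{BBM} showed that $\T_\Gamma$ has cohomological dimension $2n-4$. We compute this dimension for all $\Gamma$.

The formula needs some notation. We identify a subset $S\subseteq V$ with the full subgraph that it spans, and also with the flag complex of that subgraph. Write $S^\perp$ for the set of vertices adjacent to every vertex of $S$, so that $\emptyset^\perp=V$. Write $\partial S$ for the set of vertices outside $S$ with a neighbour in $S$, and $\omega(S)$ for the largest size of a clique in $S$. The \emph{join factors} of $S$ are the components of its complement graph. For a principal ideal domain $R$, put
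\begin{align*}
r_R(S)&=\max\{j : \widetilde H^{j-1}(\Sigma;R)\neq0\text{ for some }\Sigma\subseteq S\},\\
\mu_R(S)&=\max\{|\sigma|+2\,r_R(S\cap\sigma^\perp) : \sigma\subseteq S\text{ a clique}\}.
\end{align*}
Here the empty set is a clique, and $\widetilde H^{-1}(\emptyset;R)=R$.

A \emph{block} is a join factor of a set of the form $S^\perp$. It is \emph{small} if it is a single vertex, and \emph{large} otherwise. A \emph{branch} of a block $\Theta$ is a component $K$ of $\Gamma\setminus\Theta^\perp$ such that $\Theta$ is a join factor of $(\partial K)^\perp$. Let $k=k(\Theta)$ be the number of one-vertex branches, and let $K_1,\dots,K_m$ be the other branches, where $m=m(\Theta)$. If $\Theta$ is large, set
\begin{equation}\label{eq:delta}
\delta_R(\Theta)=\sum_{i=1}^m\omega(K_i\cap\Theta)+(m-2)\,\omega(\Theta)+k\,\mu_R(\Theta)-\varepsilon(\Theta),
\end{equation}
where $\varepsilon(\Theta)=\max\{0,\,k+2-|\Theta|\}$. If $\Theta=\{g\}$ is small, set $\delta_R(\Theta)=0$ when $g$ is central in $A_\Gamma$, and $\delta_R(\Theta)=m-1$ otherwise. Finally, let
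\[D_R(\Gamma)=\sum_{\Theta\text{ a block}}\delta_R(\Theta).\]

\begin{introthm}[\ref{thm:main}]\label{A}
For every finite simplicial graph $\Gamma$ and every field $\F$,
\[\cd_\F(\T_\Gamma)=D_\F(\Gamma)\qquad\text{and}\qquad \cd_\Z(\T_\Gamma)=\max_{p\text{ prime}}D_{\F_p}(\Gamma).\]
Each of these dimensions is attained by a subgroup isomorphic to the commutator subgroup of a right-angled Coxeter group. The dimensions of $\IA_\Gamma$ are obtained by adding $\omega(V)-\operatorname{rank}Z(A_\Gamma)$.
\end{introthm}

If $\Gamma$ has $n\geq2$ vertices and no edges, then $V$ is the only block, and $\delta_R(V)=-2+2n-2=2n-4$. If $\Gamma$ is a pentagon together with an isolated vertex, the dimension is $4$, and our subgroup is a product of two closed hyperbolic surface groups. Trees are treated in \emph{Example \ref{eg:trees}}.

For free groups the dimension is the rank of a free abelian subgroup, so it does not depend on the coefficients. Both statements fail in general.

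\begin{introcor}[\ref{cor:gap}]\label{B}
For every $k\geq1$ there is a graph $\Gamma$ with $\cd_\Z(\T_\Gamma)-\cd_\Q(\T_\Gamma)=k$. For this graph, every polycyclic subgroup of $\T_\Gamma$ has Hirsch length at most $\cd_\Z(\T_\Gamma)-k$.
\end{introcor}

Bestvina--Bux--Margalit also showed that the Torelli group of $F_n$ has infinitely generated homology for $n\geq3$. Our second application identifies the RAAGs for which this happens.

\begin{introthm}[\ref{thm:typeF}]\label{C}
If $\Gamma$ has pairwise non-adjacent distinct vertices $x,u,v$ with $\lk(x)\subseteq\lk(u)\cap\lk(v)$, then $H_*(\T_\Gamma;\Q)$ is infinite-dimensional. Otherwise $\T_\Gamma$ has a finite classifying space.
\end{introthm}

\subsection{Strategy of proofs}

Most of the paper is devoted to two bounds.

\begin{introthm}[\ref{thm:upper}, \ref{thm:lower}]\label{D}
\begin{enumerate}[(i)]
\item For every principal ideal domain $R$, we have $\cd_R(\T_\Gamma)\leq D_R(\Gamma)$.
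\item For every field $\F$, the group $\T_\Gamma$ contains a copy $C$ of the commutator subgroup of a right-angled Coxeter group with $\cd_\F(C)\geq D_\F(\Gamma)$.
\end{enumerate}
\end{introthm}

For (i), we assign a block to each fold and each partial conjugation. This gives a normal series with one quotient per block. The main part of each quotient is a relative Torelli group of a free product, which acts on the spine of a relative Outer space. The whole spine gives too weak a bound, so we first retract away some redundant cells. The remaining stabilisers are built from fibre products of RAAGs over their abelianisations, and these produce the term $\mu_R$.

The series does not give a lower bound. Its terms need not be of type FP, and dimension is not additive for such extensions. For (ii), we instead choose a subgroup for each block so that all of them commute. The key step is to find homology classes in the flag complex whose supports are not broken up by any of the partial conjugations that we use (\emph{Lemma \ref{lem:cycles}}).

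\subsection{Context}

Day \cite{Day} found a finite generating set for $\IA_\Gamma$. Toinet \cite{Toinet} and Wade \cite{Wade} proved that $\T_\Gamma$ is torsion-free. Its cohomological dimension is therefore finite, by the theorem of Charney--Vogtmann \cite{CV} that $\Out(A_\Gamma)$ has finite virtual cohomological dimension.

Day--Sale--Wade \cite{DSW} gave an algorithm for the virtual cohomological dimension of $\Out(A_\Gamma)$ and of its relative versions, using the subnormal series of Day--Wade \cite{DW}. This covers $\T_\Gamma$ when it is generated by partial conjugations. Their method needs groups of finite type whose rational and integral dimensions agree. \emph{Corollary \ref{B}} and \emph{Theorem \ref{C}} show that both requirements fail for Torelli groups. We know of no earlier computation for $\T_\Gamma$ beyond those that follow from \cite{BBM} and \cite{DSW}. The theorem of \cite{BBM} is an input to our proof.

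Several of our tools are adapted from earlier work. The count in \S\ref{ss:retraction} refines one made for Fouxe-Rabinovitch groups in \cite{DSW}. The retraction preceding it is a relative form of the collapse of separating edges in \cite{CuV}; see also \cite{Clay}. \emph{Lemma \ref{lem:fibre}} follows Bestvina's approach to the dimension of Coxeter groups \cite{Bestvina}. Building abelian subgroups from vertices with maximal links is an idea of Millard--Vogtmann \cite{MV}. The invariant $r_\F$ is the Leray number, or equivalently the regularity of the Stanley--Reisner ring. Constantinescu--Kahle--Varbaro \cite{CKV} related it to the dimension of Coxeter groups.

\subsection{Further directions}

For free groups, the infinitely generated homology found in \cite{BBM} lies in the top degree. The classes in our proof of \emph{Theorem \ref{C}} usually lie in a lower degree.

\begin{question*}
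Suppose that $\T_\Gamma$ has no finite classifying space, and let $d=D_\F(\Gamma)$. Is $H_d(\T_\Gamma;\F)$ infinite-dimensional?
\end{question*}

It would also be interesting to compute the dimensions of the later terms of the Johnson filtration of $\Out(A_\Gamma)$.

\subsection*{Organisation}

Background is collected in \S\ref{s:prelim}. We construct the normal series in \S\ref{s:series} and prove \emph{Theorem \ref{D} (i)} in \S\ref{s:upper}. In \S\ref{s:lower} we prove \emph{Theorem \ref{D} (ii)} and deduce \emph{Theorem \ref{A}}. The applications are in \S\ref{s:gap} and \S\ref{s:typeF}.

\section{Torelli groups of RAAGs and cohomological dimension}\label{s:prelim}

\subsection{Graph-theoretic preliminaries}

We write $\lk(v)=\{v\}^\perp$ and $\st(v)=\lk(v)\cup\{v\}$. The term \emph{non-adjacent} will always imply distinct. For $S\subseteq V$, let $A_S$ be the subgroup generated by $S$, and let $Z(S)$ be the set of vertices of $S$ adjacent to all other vertices of $S$. Killing $V\setminus S$ retracts $A_\Gamma$ onto $A_S$. The centre of $A_S$ is $A_{Z(S)}$, its centraliser is $A_{Z(S)\cup S^\perp}$, and its normaliser is $A_S\times A_{S^\perp}$ (see \cite[\S2.1]{DW}). We write $\ad_u$ for conjugation by $u$.

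Call a set of the form $S^\perp$ \emph{closed}. A set $\Lambda$ is closed if and only if $\Lambda=\Lambda^{\perp\perp}$, and intersections of closed sets are closed. A join factor $\Theta$ of $\Lambda$ equals $\Lambda\cap(\Lambda\setminus\Theta)^\perp$. Thus the blocks are exactly the non-empty closed sets which are not joins. A large block $\Theta$ has $Z(\Theta)=\emptyset$.

\begin{lemma}\label{lem:closed}
Let $\Lambda$ be closed.
\begin{enumerate}[(i)]
\item If $u\in\Lambda$ and $\lk(u)\subseteq\lk(v)$, then $v\in\Lambda$. Equivalently, $\lk(u)^\perp\subseteq\Lambda$.
\item If $g\notin\Lambda$, then $\Lambda\setminus\st(g)$ is empty or lies in a single component of $\Gamma\setminus\st(g)$ having at least two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have $\Lambda^\perp\subseteq\lk(u)\subseteq\lk(v)$. For (ii), choose $s\in\Lambda^\perp\setminus\lk(g)$. If $s=g$, then $\Lambda\subseteq\lk(g)$. Otherwise $s$ lies outside $\st(g)$ and is adjacent to all of $\Lambda$.
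\end{proof}

Let $g,h$ be non-adjacent. Write $D_g$ for the component of $\Gamma\setminus\st(g)$ containing $h$, and $D_h$ for the component of $\Gamma\setminus\st(h)$ containing $g$. These are the \emph{dominant} components. A component of both graphs is \emph{shared}. The following is standard (see \cite{GPR}).

\begin{lemma}\label{lem:shared}
A component $K\neq D_g$ of $\Gamma\setminus\st(g)$ is disjoint from $\st(h)$. It is either shared or contained in $D_h$.
\end{lemma}

\begin{proof}
As $\st(h)\setminus\st(g)\subseteq D_g$, the set $K$ misses $\st(h)$. So it lies in a component $L$ of $\Gamma\setminus\st(h)$. If $L\neq D_h$, then $L\subseteq K$ by symmetry.
\end{proof}

\subsection{Torelli groups}

A \emph{partial conjugation} conjugates one component of $\Gamma\setminus\st(g)$ by $g$ and fixes the other vertices. If $x,u,v$ are pairwise non-adjacent and $\lk(x)\subseteq\lk(u)\cap\lk(v)$, the \emph{commutator transvection} $x\mapsto x[u,v]$ fixes the other vertices.

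\begin{theorem}[\cite{Day,Toinet,Wade}]\label{thm:Day}
The group $\IA_\Gamma$ is generated by partial conjugations and commutator transvections. The group $\T_\Gamma$ is torsion-free.
\end{theorem}

Write $\T_n$ for the Torelli subgroup of $\Out(F_n)$, where $F_n=\langle x_1,\dots,x_n\rangle$. Let $B_n\leq\Aut(F_n)$ consist of the automorphisms which fix $x_1,x_2$ and send each other $x_i$ to $a_ix_ib_i$, with $a_i,b_i$ in the commutator subgroup of $\langle x_1,x_2\rangle$.

\begin{theorem}[\cite{BBM}]\label{thm:BBM}
For $n\geq3$, the group $\T_n$ has a classifying space of dimension $2n-4$, and the image of $H_{2n-4}(B_n;\Z)\to H_{2n-4}(\T_n;\Z)$ has infinite rank.
\end{theorem}

The second assertion is the form in which part (2) of their Main Theorem is proved: the independent tori of their `toy model' come from subgroups of $B_n$. We need it only in \S\ref{s:typeF}. The first assertion also holds for $n=2$, since $\T_2$ is trivial by a theorem of Nielsen.

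\subsection{Cohomological dimension}\label{ss:cd}

We use the following facts from \cite{Bieri,Brown}.
\begin{enumerate}[(i)]
\item The dimension $\cd_R$ does not increase on passing to subgroups, is subadditive in extensions, and is at most $\cd_\Z$.
\item (Serre) A finite-index subgroup of a torsion-free group $G$ has the same $\cd_R$ as $G$.
\item If $G$ acts without inversions on a contractible simplicial complex, then $\cd_R(G)$ is at most the supremum of $\dim(c)+\cd_R(\operatorname{Stab}(c))$ over the simplices $c$.
\item Over a field, dimension is additive in extensions of groups of type F \cite[Theorem 5.5]{Bieri}.
\end{enumerate}
By (i) and (ii), if $G$ is torsion-free and $G/N$ is a finitely generated abelian group of rank at most $a$, then
\begin{equation}\label{eq:abelian}
\cd_R(G)\leq\cd_R(N)+a.
\end{equation}

\section{Blocks and a normal series}\label{s:series}

\subsection{Levels}

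If $K$ is a component of $\Gamma\setminus\st(g)$, then $\partial K\subseteq\lk(g)$, so $g\in(\partial K)^\perp$.

\begin{definition}
The \emph{level} of $(g,K)$ is the join factor of $(\partial K)^\perp$ containing $g$. When $g$ is understood, we call this block the level of $K$.
\end{definition}

If $K$ is shared by non-adjacent vertices $g,h$, then $(g,K)$ and $(h,K)$ have the same level, and it contains both $g$ and $h$.

\begin{lemma}\label{lem:levels}
Let $\Theta$ be a block and let $g\in\Theta$.
\begin{enumerate}[(i)]
\item Every component of $\Gamma\setminus\Theta^\perp$ which meets $\Theta$ is a branch.
\item Every component of $\Gamma\setminus\Theta^\perp$ not containing $g$ is a component of $\Gamma\setminus\st(g)$ whose level contains $\Theta$. The components of $\Gamma\setminus\st(g)$ of level exactly $\Theta$ are the branches of $\Theta$ not containing $g$.
\item If $h\in\Theta\setminus\st(g)$, the component of $\Gamma\setminus\st(g)$ containing $h$ has level contained in $\Theta$. The containment is strict if $g$ and $h$ lie in the same branch.
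\item For each vertex $x$, the set $\lk(x)^\perp$ is a block in which $x$ is isolated. It is the only block having $\{x\}$ as a branch.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a component $K$ has $\partial K=\Theta^\perp$.

(ii) Let $K$ be a component of $\Gamma\setminus\Theta^\perp$ with $g\notin K$. Then $K$ misses $\st(g)$ and $\partial K\subseteq\Theta^\perp\subseteq\lk(g)$, so $K$ is a component of $\Gamma\setminus\st(g)$. Since $\Theta\subseteq(\partial K)^\perp$ and $\Theta$ is not a join, the level contains $\Theta$. Equality means that $K$ is a branch. Conversely, a component $K$ of level $\Theta$ has $\partial K\subseteq\Theta^\perp\subseteq\lk(g)$, so it is a component of $\Gamma\setminus\Theta^\perp$.

(iii) Call the component $K$. Each vertex of $\Theta^\perp$ is adjacent to both $g$ and $h$. Hence $\Theta^\perp\subseteq\partial K$, and $(\partial K)^\perp\subseteq\Theta$. Strictness follows from (ii).

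(iv) The closed set $\lk(x)^\perp$ contains $x$ and no neighbour of $x$, so it is not a join. The rest follows from $\partial\{x\}=\lk(x)=\lk(x)^{\perp\perp}$.
\end{proof}

Put $X(\Theta)=\{x:\lk(x)^\perp=\Theta\}$. By (iv), this is a set of $k(\Theta)$ isolated vertices of $\Theta$, and the sets $X(\Theta)$ partition $V$.

\begin{example}\label{eg:trees}
Let $\Gamma$ be a tree of diameter at least $3$, with $e$ edges and $\ell$ leaves. Let $t$ be the number of non-leaves with exactly one non-leaf neighbour. The blocks are $V$, and the sets $\{v\}$ and $\lk(v)$ for each non-leaf $v$. They contribute $0$, $-1$ and $2\deg(v)-2-\varepsilon(\lk(v))$ respectively. So
\[D_R(\Gamma)=2(2e-\ell)-3(e+1-\ell)-t=e+\ell-3-t.\]
\end{example}

\subsection{Elementary automorphisms}

Fix a vertex $g$. A component $K$ of $\Gamma\setminus\st(g)$ with at least two vertices gives one \emph{piece}, $K\cup K^{-1}$. A component $\{x\}$ gives two pieces, $\{x\}$ and $\{x^{-1}\}$. For a piece $P$, the \emph{elementary automorphism} $\alpha(g,P)$ sends each vertex $v$ to $g^avg^{-b}$, where $a$ and $b$ are the values of the indicator function of $P$ at $v$ and $v^{-1}$. It is a partial conjugation or a fold. Its \emph{multiplier} is $g$, and its \emph{level} is that of the underlying component. The product of the $\alpha(g,P)$ over all pieces $P$ is $\ad_g$.

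Let $U\leq\Out(A_\Gamma)$ be generated by the elementary automorphisms. Commutator transvections are products of folds, so $\T_\Gamma\leq U$.

\begin{lemma}\label{lem:normal}
For each block $\Theta$, the elementary automorphisms whose level contains $\Theta$ generate a normal subgroup of $U$.
\end{lemma}

\begin{proof}
Elementary automorphisms with equal or adjacent multipliers commute. So fix non-adjacent $g,h$. Let $B\leq U$ be generated by the elementary automorphisms with multiplier $g$ or $h$ and level containing $\Theta$. It suffices to show that each $\alpha=\alpha(g,P)$ normalises $B$. For this we need $\alpha^{\pm1}\beta\alpha^{\mp1}\in B$ for each generator $\beta=\alpha(h,Q)$ of $B$. We call a piece dominant or shared if its component is.

\textbf{Case I:} $P$ is not dominant. Suppose first that $Q$ is not dominant either. Then $\alpha$ and $\beta$ fix $g$ and $h$. By \emph{Lemma \ref{lem:shared}}, either $P\cap Q=\emptyset$ and they commute, or $P=Q$ is shared and $\alpha\in B$.

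Now suppose that $Q$ is dominant. If $P$ is shared, its level contains $g$ and $h$. It then contains the level of $\beta$ by \emph{Lemma \ref{lem:levels} (iii)}, so $\alpha\in B$. If $P$ is not shared, its component lies in $D_h\setminus\{g\}$. Thus $|D_h|\geq2$, and in $\Out(A_\Gamma)$ the element $\beta^{-1}$ is the product of the $\alpha(h,Q')$ with $Q'$ not dominant. All of these commute with $\alpha$.

\textbf{Case II:} $P$ is dominant and $|D_g|\geq2$. In $\Out(A_\Gamma)$, the element $\alpha^{-1}$ is a product of automorphisms from Case I.

\textbf{Case III:} $P$ is dominant and $D_g=\{h\}$. The level $\lk(h)^\perp$ of $\alpha$ contains $g$ and $h$. If $Q$ is dominant, then $\alpha\in B$ by \emph{Lemma \ref{lem:levels} (iii)}. Otherwise $Q$ is shared, by \emph{Lemma \ref{lem:shared}}. The fold $\alpha$ preserves $\langle g,h\rangle$ and fixes every vertex except $h$. So $\alpha^{\pm1}\beta\alpha^{\mp1}$ is a word in $\alpha(g,Q)$ and $\beta$, both of which lie in $B$.
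\end{proof}

List the blocks as $\Theta_1,\dots,\Theta_n$ so that $\Theta_i\subseteq\Theta_j$ implies $i\leq j$. Let $U_j\leq U$ be generated by the elementary automorphisms of levels $\Theta_j,\dots,\Theta_n$. By the lemma,
\[U=U_1\geq U_2\geq\dots\geq U_{n+1}=1\]
is a normal series.

\subsection{The quotients}\label{ss:quotients}

Suppose that $\{g\}$ is a small block and $g\notin Z(V)$. The \emph{first level} of $g$ is the earliest block in our list which is the level of a component of $\Gamma\setminus\st(g)$. Let $\nu(\Theta)$ be the number of such $g$ with first level $\Theta$.

\begin{lemma}\label{lem:small}
If $\Theta_j$ is small, then $U_j/U_{j+1}$ is finitely generated abelian of rank at most $m(\Theta_j)-\nu(\Theta_j)$.
\end{lemma}

\begin{proof}
Let $\Theta_j=\{g\}$. The quotient is generated by $m(\Theta_j)$ partial conjugations with multiplier $g$. If $\nu(\Theta_j)=1$, there is at least one of them, and their product agrees with $\ad_g$ modulo $U_{j+1}$.
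\end{proof}

For the rest of this section $\Theta=\Theta_j$ is large. Number its branches so that $K_1,\dots,K_l$ meet $\Theta$ and $K_{l+1},\dots,K_m$ do not. Put $\Lambda_i=K_i\cap\Theta$ for $i\leq l$. For $i>l$, choose $y_i\in K_i$, and let $\Theta^+=\Theta\cup\{y_{l+1},\dots,y_m\}$. Then
\[A_\Theta=A_{\Lambda_1}*\dots*A_{\Lambda_l}*F(X(\Theta)),\qquad A_{\Theta^+}=A_\Theta*F(y_{l+1},\dots,y_m).\]

Let $E\leq\Aut(A_\Gamma)$ be generated by the elementary automorphisms of level $\Theta$. It maps onto $U_j/U_{j+1}$. By \emph{Lemma \ref{lem:levels} (ii)}, each $\varphi\in E$ preserves $A_\Theta$, conjugates each $K_i$ by some $w_i\in A_\Theta$, and fixes every vertex lying in no branch of $\Theta$. Restriction therefore defines a homomorphism $\rho\colon E\to\Out(A_{\Theta^+})$.

\begin{lemma}\label{lem:descends}
Every element of $U_{j+1}$ has a representative fixing $\Theta$ pointwise. The map $\rho$ factors through $U_j/U_{j+1}$.
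\end{lemma}

\begin{proof}
For $i>l$, put $N_i=K_i\cup\partial K_i$. This set is disjoint from $\Theta$, and $N_i^\perp=\emptyset$. Let $H$ be the set of automorphisms which fix $\Theta$ pointwise and send each $A_{N_i}$ onto a conjugate by an element of $A_{\Theta^\perp}$. Since $A_{\Theta^\perp}$ is the centraliser of $A_\Theta$, the set $H$ is a group.

We claim that each $\alpha=\alpha(h,Q)$ whose level is not contained in $\Theta$ lies in $\Inn(A_\Gamma)H$. Let $L$ be the component underlying $Q$. If $h\in N_i$, then every elementary automorphism with multiplier $h$ preserves $A_{N_i}$. If $h\notin N_i$, then $N_i\setminus\st(h)$ is connected and contains $K_i$, so $\alpha$ fixes $N_i$ or conjugates it by $h$. There are three cases.
\begin{itemize}
\item If $h\in\Theta^\perp$, then $\alpha$ fixes $\Theta$, and so $\alpha\in H$.
\item If $h\in\Theta$, then by \emph{Lemma \ref{lem:levels} (ii), (iii)} the component $L$ misses $\Theta$ and is not one of the $K_i$. So $\alpha$ fixes $\Theta$ and every $N_i$.
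\item Suppose that $h\notin\Theta\cup\Theta^\perp$. By \emph{Lemma \ref{lem:closed}}, the non-empty set $\Theta\setminus\st(h)$ lies in a component $D$ of $\Gamma\setminus\st(h)$ with $|D|\geq2$. One of $\alpha$ and $\ad_h^{-1}\alpha$ fixes $D\cup\st(h)$; call it $\alpha'$. It preserves $A_{N_i}$ when $h\in N_i$. Suppose that $h\notin N_i$. As $K_i$ is a branch, we have $(\partial K_i)^\perp\subseteq\Theta\cup\Theta^\perp$, so some $s\in\partial K_i$ lies outside $\st(h)$. This $s$ is adjacent to all of $\Theta$, so $s\in D$. Hence $N_i\setminus\st(h)\subseteq D$, and $\alpha'$ fixes $N_i$. Thus $\alpha'\in H$.
\end{itemize}
This proves the claim, and with it the first assertion.

Now let $\varphi\in E$ represent an element of $U_{j+1}$. Write $\varphi=\ad_u\psi$ with $\psi\in H$. Then $u$ normalises $A_\Theta$, so $u\in A_\Theta\times A_{\Theta^\perp}$. Absorbing the second coordinate into $\psi$, we may take $u\in A_\Theta$. For $i>l$, comparing the images of $A_{N_i}$ shows that $w_i^{-1}uc_i$ normalises $A_{N_i}$ for some $c_i\in A_{\Theta^\perp}$. Hence $w_i^{-1}uc_i\in A_{N_i}$, and retracting onto $A_\Theta$ gives $w_i=u$. So $\varphi$ agrees with $\ad_u$ on $\Theta^+$, and $\rho(\varphi)=1$.
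\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of $\rho\colon U_j/U_{j+1}\to\Out(A_{\Theta^+})$ is finitely generated abelian of rank at most $\sum_{i\leq l}|Z(\Lambda_i)|-\nu(\Theta)$.
\end{lemma}

\begin{proof}
For $g\in Z(\Lambda_i)$, let $\zeta_g$ conjugate $K_i$ by $g$ and fix the other vertices. These automorphisms fix $\Theta$ and commute with each other.

Suppose that $\varphi\in E$ and $\rho(\varphi)=1$. Then $\varphi$ agrees on $\Theta^+$ with $\ad_u$ for some $u\in A_{\Theta^+}$. As $u$ normalises the free factor $A_\Theta$, it lies in $A_\Theta$. It follows that $w_i=u$ for $i>l$, and $u^{-1}w_i\in A_{Z(\Lambda_i)}$ for $i\leq l$. So $\ad_u^{-1}\varphi$ is a word in the $\zeta_g$, multiplied by the automorphism which conjugates the non-branch components of $\Gamma\setminus\Theta^\perp$ by $u^{-1}$. The latter lies in $U_{j+1}$ by \emph{Lemma \ref{lem:levels} (i), (ii)}. The kernel is therefore contained in the abelian subgroup of $U/U_{j+1}$ generated by the $\zeta_g$.

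Let $g$ be a vertex counted by $\nu(\Theta)$. Since $\lk(g)^\perp=\{g\}$, we have $g\notin X(\Theta)$, so $g\in\Lambda_i$ for some $i$. A vertex of $\Lambda_i\setminus\st(g)$ would give an earlier level, by \emph{Lemma \ref{lem:levels} (iii)}. Thus $g\in Z(\Lambda_i)$. The automorphism $\zeta_g$ is the product of the $\alpha(g,P)$ whose components lie in $K_i$. None of these has level $\Theta$, so they all have later levels, and $\zeta_g\in U_{j+1}$.
\end{proof}

\section{The upper bound}\label{s:upper}

In this section $R$ is a fixed principal ideal domain, which we omit from the notation $r_R$ and $\mu_R$.

\subsection{Fibre products}

For $\Lambda\subseteq V$ and $v\geq1$, let $P_v(\Lambda)\leq(A_\Lambda)^v$ be the group of tuples whose entries all have the same image in $H_1(A_\Lambda;\Z)$. Put
\[\mu^{(v)}(\Lambda)=\max\{|\sigma|+v\,r(\Lambda\cap\sigma^\perp):\sigma\subseteq\Lambda\text{ a clique}\}.\]
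Then $\mu^{(2)}=\mu$. Since $r(S)\leq\omega(S)$ for all $S$, we also have $\mu^{(1)}=\omega$.

\begin{lemma}\label{lem:fibre}
We have $\cd_R(P_v(\Lambda))\leq\mu^{(v)}(\Lambda)$.
\end{lemma}

\begin{proof}
Let $A=A_\Lambda$ and $P=P_v(\Lambda)$. Consider the poset of cosets $aA_\sigma$, where $\sigma$ runs over the cliques of $\Lambda$. Its realisation $\mathcal B$ is contractible \cite{CD}. Filter $\mathcal B$ by the subcomplexes spanned by the cosets with $|\sigma|\geq q$. The cosets strictly containing $aA_\sigma$ correspond to the non-empty cliques of $\Lambda\cap\sigma^\perp$. So the filtration quotients of $C_*(\mathcal B;R)$ are sums of complexes
\[R[A/A_\sigma]\otimes_RC(\sigma).\]
Here $C(\sigma)$ is the reduced chain complex of the barycentric subdivision of $\Lambda\cap\sigma^\perp$, shifted up by one, with trivial action. It is a finite free complex with no cohomology above degree $r(\Lambda\cap\sigma^\perp)$. As $R$ is a principal ideal domain, it is chain homotopy equivalent to a free complex which vanishes above that degree.

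It follows that $C_*(\mathcal B;R)^{\otimes v}$ is a resolution of the trivial $RP$-module, with a finite filtration whose quotients are sums of complexes
\[R[A^v/(A_{\sigma_1}\times\dots\times A_{\sigma_v})]\otimes C(\sigma_1)\otimes\dots\otimes C(\sigma_v).\]
Let $\sigma=\bigcap_i\sigma_i$. The group $P$ is normal in $A^v$ and meets $\prod_iA_{\sigma_i}$ in a copy of $\Z^{|\sigma|}$. So the permutation module above has projective dimension at most $|\sigma|$ over $RP$. The hyper-Ext groups from the displayed complex to any $RP$-module thus vanish above degree
\[|\sigma|+\sum_i r(\Lambda\cap\sigma_i^\perp)\leq|\sigma|+v\,r(\Lambda\cap\sigma^\perp).\]
The long exact sequences of the filtration give the result.
\end{proof}

\subsection{Retracting the relative spine}\label{ss:retraction}

Let $\Theta$ be a large block, with $A_\Theta=A_{\Lambda_1}*\dots*A_{\Lambda_l}*F_k$ as in \S\ref{ss:quotients}. The \emph{Fouxe-Rabinovitch group} of this decomposition consists of the outer automorphisms of $A_\Theta$ which restrict to a conjugation on each $A_{\Lambda_i}$. Let $G_\Theta$ be its intersection with $\T_\Theta$. This group is torsion-free.

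\begin{proposition}\label{prop:FR}
We have
\[\cd_R(G_\Theta)\leq\sum_{i=1}^l\big(\omega(\Lambda_i)-|Z(\Lambda_i)|\big)+(l-2)\,\omega(\Theta)+k\,\mu(\Theta)-\varepsilon(\Theta).\]
\end{proposition}

\begin{proof}
Write $\omega,\mu,r$ for the invariants of $\Theta$, and put $\omega_i=\omega(\Lambda_i)$ and $z_i=|Z(\Lambda_i)|$. As $\Theta$ is not a clique, we have $1\leq r\leq\omega$ and $2r\leq\mu$.

If $\varepsilon(\Theta)>0$, then $\Theta$ has no edges and the right-hand side equals $2|\Theta|-4$, so \emph{Theorem \ref{thm:BBM}} applies. If $l=1$ and $k=0$, both sides are zero. We may therefore assume that $\varepsilon(\Theta)=0$, $l\geq1$ and $l+k\geq2$.

We use the spine of the relative Outer space of Guirardel--Levitt \cite{GL}, as described in \cite[\S3.2]{DSW}. Its vertices are marked graphs of groups $Y$ for $A_\Theta$ with trivial edge groups. The underlying graph has rank $k$. It has \emph{labelled} vertices $p_1,\dots,p_l$, carrying conjugates of the $A_{\Lambda_i}$. The other vertices have trivial group and valence at least $3$. The spine is the realisation of the partial order given by collapsing forests, and it is contractible.

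The elements of the Fouxe-Rabinovitch group which fix $Y$ and act trivially on its underlying graph form the \emph{group of twists}
\[\prod_{i=1}^l\big((A_{\Lambda_i})^{\operatorname{val}(p_i)}/A_{Z(\Lambda_i)}\big),\]
with the centres embedded diagonally. A twist has one coordinate $a_e$ for each half-edge $e$ at a labelled vertex. It acts on loops by inserting $a_e^{\pm1}$ at each crossing of $e$, with the sign given by the direction.

\textbf{Step 1:} Remove redundant edges.

Call an edge of $Y$ \emph{redundant} if it separates $Y$ and one of its sides contains no labelled vertex. The redundant edges form a forest, and no path in this forest joins two labelled vertices. Collapsing them gives a vertex $c(Y)\leq Y$ of the spine. An edge which survives a forest collapse is redundant afterwards if and only if it was redundant before. Hence $c$ is an equivariant, order-preserving retraction. Since $c(Y)\leq Y$, it is homotopic to the identity. The graphs without redundant edges therefore span an invariant contractible subcomplex.

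Consider a simplex of this subcomplex with largest vertex $Y$. Its dimension is at most the number $f$ of unlabelled vertices of $Y$, and its stabiliser fixes $Y$. By \S\ref{ss:cd} (iii), it suffices to bound $f+\cd_R(\operatorname{Stab}_{G_\Theta}(Y))$.

\textbf{Step 2:} Bound the stabiliser.

Split each $p_i$ into several labelled vertices, one for each component of $Y\setminus\{p_i\}$. Call the components of the resulting graph \emph{sectors}. We have split only at cut points, so the incidence graph of the sectors and the $p_i$ is a tree. If the sector $B$ has rank $k_B$ and has $l_B\geq1$ labelled vertices, then
\begin{equation}\label{eq:sectors}
\sum_Bk_B=k,\qquad\sum_B(l_B-1)=l-1.
\end{equation}
Write $i\in B$ if $B$ contains a copy of $p_i$, and let $v(i,B)$ be the valence of that copy.

Two half-edges $e,e'$ at $p_i$ in the same sector lie on a loop passing through $p_i$ just once. A twist changes the $H_1(A_{\Lambda_i})$-coordinate of this loop by $\pm([a_e]-[a_{e'}])$. So the twists in $G_\Theta$ lie in
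\[\prod_{i=1}^l\Big(\big(\textstyle\prod_{B\ni i}P_{v(i,B)}(\Lambda_i)\big)\big/A_{Z(\Lambda_i)}\Big).\]
Let $\Lambda_i'=\Lambda_i\setminus Z(\Lambda_i)$. Then $P_v(\Lambda_i)=\Z^{z_i}\times P_v(\Lambda_i')$ and $z_i+\mu^{(v)}(\Lambda_i')\leq\mu^{(v)}(\Lambda_i)$. The quotient by $A_{Z(\Lambda_i)}$ removes one factor $\Z^{z_i}$. By \emph{Lemma \ref{lem:fibre}} and Serre's theorem,
\begin{equation}\label{eq:cost}
f+\cd_R(\operatorname{Stab}_{G_\Theta}(Y))\leq\sum_B\kappa_B-\sum_iz_i,\qquad\kappa_B=f_B+\sum_{i\in B}\mu^{(v(i,B))}(\Lambda_i),
\end{equation}
where $f_B$ counts the unlabelled vertices of $B$.

\textbf{Step 3:} Count.

Computing the Euler characteristic of $B$ gives
\[f_B+\sum_{i\in B}(v(i,B)-1)\leq2k_B+l_B-2.\]

Suppose that $l_B=1$. The labelled vertex has valence $v\geq2$ in $B$, since otherwise its edge would be redundant. In particular $k_B\geq1$. Using $\mu^{(v)}(\Lambda_i)\leq\mu+(v-2)r$, we get
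\[\kappa_B\leq\mu+(2k_B-2)r\leq k_B\mu.\]

Suppose that $l_B\geq2$. Using $\mu^{(v)}(\Lambda_i)\leq\omega_i+(v-1)r$, we get
\[\kappa_B\leq\sum_{i\in B}\omega_i+(2k_B+l_B-2)r\leq k_B\mu+2(l_B-1)\omega-\sum_{i\in B}(\omega-\omega_i).\]

If $l\geq2$, each $i$ belongs to some sector with $l_B\geq2$. If $l=1$, then $\omega_1=\omega$. In either case \eqref{eq:sectors} gives
\[\sum_B\kappa_B\leq k\mu+2(l-1)\omega-\sum_i(\omega-\omega_i)=k\mu+(l-2)\omega+\sum_i\omega_i.\]
Substituting into \eqref{eq:cost} finishes the proof.
\end{proof}

\subsection{Assembling the bound}

\begin{theorem}\label{thm:upper}
We have $\cd_R(\T_\Gamma)\leq D_R(\Gamma)$.
\end{theorem}

\begin{proof}
Let $T_j=\T_\Gamma\cap U_j$. If $\Theta_j$ is small, \emph{Lemma \ref{lem:small}} and \eqref{eq:abelian} give
\[\cd_R(T_j)\leq\cd_R(T_{j+1})+m(\Theta_j)-\nu(\Theta_j).\]

Suppose that $\Theta=\Theta_j$ is large, and regard $\rho$ as a map on $T_j$. By \emph{Lemma \ref{lem:kernel}} and \eqref{eq:abelian}, its kernel has dimension at most
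\[\cd_R(T_{j+1})+\sum_{i\leq l}|Z(\Lambda_i)|-\nu(\Theta).\]
Restricting further to $A_\Theta$ gives a map $\rho(T_j)\to\Out(A_\Theta)$. Its image lies in $G_\Theta$, because $U_{j+1}$ acts trivially on $H_1(A_\Theta)$ by \emph{Lemma \ref{lem:descends}}. An element of its kernel has a unique representative fixing $\Theta$, and this representative conjugates each $y_i$ by an element of $A_\Theta$. So the kernel embeds in $(A_\Theta)^{m-l}$, which has dimension $(m-l)\,\omega(\Theta)$. Adding these bounds to that of \emph{Proposition \ref{prop:FR}}, we obtain
\[\cd_R(T_j)\leq\cd_R(T_{j+1})+\delta_R(\Theta)-\nu(\Theta).\]

Now sum over $j$. The total $\sum_j\nu(\Theta_j)$ is the number of non-central small blocks, and a central small block has $m=0$. The resulting bound is $D_R(\Gamma)$.
\end{proof}

\section{Realising cohomological dimension}\label{s:lower}

Fix a field $\F$. Until \S\ref{ss:proofA}, homology has coefficients in $\F$, and we write $r=r_\F$ and $\mu=\mu_\F$.

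\subsection{Tame functions}

For a large block $\Theta$, define $k_0=k_0(\Theta)$ to be $2$ if $\Theta=X(\Theta)$, to be $1$ if $\Theta\setminus X(\Theta)$ is a non-empty clique, and to be $0$ otherwise. Then
\begin{equation}\label{eq:eps}
\varepsilon(\Theta)=k_0\,(\mu(\Theta)-\omega(\Theta)).
\end{equation}
Indeed, if $k_0>0$ then $\Theta$ is a disjoint union of at least two cliques, so $\mu(\Theta)=\max\{2,\omega(\Theta)\}$.

In each large block, \emph{reserve} $k_0$ vertices of $X(\Theta)$, and call the other vertices of $X(\Theta)$ \emph{free}. Let $V_0$ be the set of vertices which are not free. It consists of the reserved vertices and the vertices of the small blocks.

\begin{lemma}\label{lem:dominate}
For each $u\in V$ there is $v\in V_0$ with $\lk(u)\subseteq\lk(v)$. For each clique $\sigma$ in a block $\Theta$, there is a clique $\sigma'\subseteq\Theta\cap V_0$ with $|\sigma'|=|\sigma|$ and $\sigma^\perp\subseteq\sigma'^\perp$. If $\sigma$ lies in a branch with at least two vertices, $\sigma'$ can be taken in the same branch.
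\end{lemma}

\begin{proof}
Choose $w$ whose link is maximal among links containing $\lk(u)$. The block $\lk(w)^\perp$ then consists of the vertices with the same link as $w$. It is small or has two reserved vertices, so it meets $V_0$.

For the rest, replace the vertices $u$ of $\sigma$ by such vertices $v$, one at a time. Each step gives a clique of the same size, which lies in $\Theta$ by \emph{Lemma \ref{lem:closed} (i)}. If $u$ has a neighbour in its branch, then $v$ is adjacent to that neighbour, so it lies in the same branch.
\end{proof}

Call a branch of a large block $\Theta$ \emph{fixed} unless it is a single free vertex. There are $m'=m+k_0$ fixed branches. For each fixed branch $K$, choose a clique $\tau_K\subseteq K\cap\Theta\cap V_0$ of size $\omega(K\cap\Theta)$. Choose also a fixed branch $K_*$ with $|\tau_{K_*}|=\omega(\Theta)$. These choices are made separately for each large block.

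Let $g\in V_0$. A \emph{$g$-function} is a map $f\colon V\setminus\st(g)\to\Z$ which is constant on components. It defines an automorphism $\pi(g,f)\in\IA_\Gamma$, fixing $\st(g)$ and sending each other vertex $v$ to $g^{f(v)}vg^{-f(v)}$. Adding a constant to $f$ does not change the outer class of $\pi(g,f)$.

\begin{definition}\label{def:tame}
A $g$-function $f$ is \emph{tame} if the following holds for every large block $\Theta\ni g$. Let $K$ be the branch containing $g$. Unless $g\in\tau_{K_*}$, the function $f$ is constant on the union of $\tau_K\setminus\st(g)$ and all the fixed branches other than $K$.
\end{definition}

Since $\tau_K$ is a largest clique of $K\cap\Theta$, the set $\tau_K\setminus\st(g)$ is empty exactly when $g\in\tau_K$.

\begin{lemma}\label{lem:disjoint}
Let $g,h\in V_0$ be non-adjacent. Let $f$ be a tame $g$-function with $f(h)=0$, and let $f'$ be a tame $h$-function with $f'(g)=0$. Suppose that both are defined and non-zero at a vertex $x$. Then $x$ is free, and $g,h\in\lk(x)^\perp$.
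\end{lemma}

\begin{proof}
By \emph{Lemma \ref{lem:shared}}, $x$ lies in a shared component. It suffices to show that any shared component on which both functions are non-zero is a single free vertex. Suppose not, and take a counterexample $L$ whose level $\Theta$ is minimal. Then $g,h\in\Theta$, and $L$ is a fixed branch of $\Theta$ containing neither of them.

Suppose that $g$ and $h$ lie in different branches. One of them, say $g$, is not in the clique $\tau_{K_*}$. Tameness gives $f(L)=f(h)=0$, a contradiction.

So $g$ and $h$ lie in the same branch $K$. One of them, say $g$, is not in $\tau_K$. Pick $t\in\tau_K\setminus\st(g)$. Tameness gives $f(t)=f(L)\neq0$. Hence $t\notin D_g$, and so $t\notin\st(h)$. In particular $h\notin\tau_K$, and tameness gives $f'(t)=f'(L)\neq0$. Thus $t$ lies in a shared component $L'$. Since $t\in V_0$, this is another counterexample. Its level is strictly contained in $\Theta$ by \emph{Lemma \ref{lem:levels} (iii)}, contradicting minimality.
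\end{proof}

\subsection{Key lemmas}

\begin{definition}
A set $\Sigma\subseteq V_0$ is \emph{stable} if, for every $g\in V_0$, every tame $g$-function is constant on $\Sigma\setminus\st(g)$.
\end{definition}

Cliques in $V_0$ are stable. The join of two stable sets is stable: if both have a vertex outside $\st(g)$, then the part of the join outside $\st(g)$ is connected.

\begin{lemma}\label{lem:pairs}
Every large block contains a stable pair of non-adjacent vertices.
\end{lemma}

\begin{proof}
We may assume that the large block $\Theta$ is minimal. For $v\in\Theta$, the block $\lk(v)^\perp\subseteq\Theta$ is then small or equal to $\Theta$. So $\Theta\setminus X(\Theta)\subseteq V_0$, and by the choice of $k_0$ the set $\Theta\cap V_0$ is not a clique. If $a,b\in\Theta$ are non-adjacent, the closed set $\{a,b\}^{\perp\perp}\subseteq\Theta$ has a large join factor, so it equals $\Theta$. Hence
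\begin{equation}\label{eq:minimal}
\lk(a)\cap\lk(b)=\Theta^\perp.
\end{equation}
By \emph{Lemma \ref{lem:closed} (ii)}, to prove that $\{a,b\}$ is stable we need only consider $g\in\Theta\cap V_0$ with $a,b\notin\st(g)$.

Suppose that some fixed branch $K\neq K_*$ meets $\Theta$. Take $a\in\tau_{K_*}$ and $b\in\tau_K$. Any $g$ as above lies outside $\tau_{K_*}$. Each of $a,b$ lies either in a fixed branch not containing $g$ or in the chosen clique of the branch containing $g$. So tame $g$-functions agree at $a$ and $b$.

Otherwise $\Theta\cap V_0\subseteq K_*$. Let $d$ be the path metric of the graph $K_*$. Choose non-adjacent $a,b\in\Theta\cap V_0$ with $d(a,b)$ least. Suppose that, for some $g$ as above, a shortest path from $a$ to $b$ in $K_*$ contains a vertex $t\in\st(g)$. Applying \eqref{eq:minimal} to $g$ and $b$ shows that $d(t,b)\geq2$. Then $d(a,g)\leq d(a,t)+1<d(a,b)$, contrary to our choice. So $a$ and $b$ lie in the same component of $\Gamma\setminus\st(g)$.
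\end{proof}

\begin{lemma}\label{lem:cycles}
Every closed set $\Lambda$ contains a stable set $\Sigma$ with $\widetilde H_{r(\Lambda)-1}(\Sigma)\neq0$.
\end{lemma}

\begin{proof}
Write $r=r(\Lambda)$. If $r=0$, take $\Sigma=\emptyset$. Otherwise, choose $\Sigma\subseteq\Lambda$ with $\widetilde H_{r-1}(\Sigma)\neq0$ and with as few vertices as possible. It is not a cone. For $b\in\Sigma$, put $\Sigma_b=\Sigma\cap\lk(b)$. Minimality and the Mayer--Vietoris sequence give $\widetilde H_{r-2}(\Sigma_b)\neq0$.

\begin{claim*}
If $b\in\Sigma$ and $\Sigma_b\subseteq\lk(v)$ for some $v\in\Lambda\setminus\st(b)$, then $b$ lies in a two-vertex join factor of $\Sigma$.
\end{claim*}

Indeed, $\Sigma_b\cup\{b,v\}$ is the suspension of $\Sigma_b$, so it has reduced homology in degree $r-1$. Hence $|\Sigma_b|\geq|\Sigma|-2$, and exactly one vertex $a\in\Sigma$ is non-adjacent to $b$. Now $\Sigma_a\subseteq\lk(b)$, so the same argument shows that $b$ is the only vertex of $\Sigma$ non-adjacent to $a$. This proves the claim.

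Let $\Sigma_0$ be obtained from $\Sigma$ by deleting all two-vertex join factors. The claim, with \emph{Lemmas \ref{lem:dominate}} and \emph{\ref{lem:closed} (i)}, shows that $\Sigma_0\subseteq V_0$.

We show that $\Sigma_0$ is stable. Suppose that it meets two components of $\Gamma\setminus\st(g)$. Then $g\in\Lambda$, by \emph{Lemma \ref{lem:closed} (ii)}. Write $\Sigma\setminus\st(g)=P\sqcup P'$, where both parts meet $\Sigma_0$ and no edge joins them. Let $L=\Sigma\cap\lk(g)$. By minimality $\widetilde H_{r-1}(L)=0$, so $\widetilde H_{r-1}(\Sigma)$ injects into $\widetilde H_{r-1}(\Sigma\cup\{g\})$. The complex $\Sigma\cup\{g\}$ is the union of $P\cup L\cup\{g\}$ and $P'\cup L\cup\{g\}$, which meet in a cone. So one of them, say the first, has reduced homology in degree $r-1$. Minimality forces $P'$ to be a single vertex $b$, which lies in $\Sigma_0$. But then $\Sigma_b\subseteq L\subseteq\lk(g)$, contradicting the claim.

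It remains to deal with the two-vertex join factors $\{a,b\}$. The closed set $\Lambda\cap(\Sigma\setminus\{a,b\})^\perp$ contains $a$ and $b$, so it contains a large block. Replace $\{a,b\}$ by a stable pair from that block, using \emph{Lemma \ref{lem:pairs}}. This does not change the isomorphism type of $\Sigma$. After treating each such factor in turn, $\Sigma$ is a join of stable sets.
\end{proof}

We also need a standard construction (see \cite{Davis,Droms}). Let $C_\Sigma$ be the commutator subgroup of the right-angled Coxeter group on $\Sigma$.

\begin{lemma}\label{lem:coxeter}
The group $C_\Sigma$ is of type F and embeds in $[A_\Sigma,A_\Sigma]$. If $\widetilde H_{j-1}(\Sigma)\neq0$, then $H_j(C_\Sigma)\neq0$.
\end{lemma}

\begin{proof}
The union $M$ of the faces of $[0,1]^\Sigma$ whose directions form a clique is a non-positively curved cube complex with fundamental group $C_\Sigma$. Reduction modulo $\Z^\Sigma$ maps $M$ to the Salvetti complex of $A_\Sigma$. It embeds vertex links as full subcomplexes, so it is a local isometry and is injective on $\pi_1$. The induced map to the torus $(\mathbb R/\Z)^\Sigma$ factors through the cube, so the image lies in $[A_\Sigma,A_\Sigma]$.

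Give the cellular chain complex of $[0,1]$ the basis consisting of the edge $e$, its boundary $\partial e$, and the vertex $0$. The tensors in $C_*(M)$ involving only $e$ and $\partial e$ span a direct summand. This summand is the reduced chain complex of $\Sigma$, shifted up by one.
\end{proof}

\subsection{The subgroup}

For each large block $\Theta$, use \emph{Lemma \ref{lem:dominate}} to choose a clique $\sigma_\Theta\subseteq\Theta\cap V_0$ with
\[\mu(\Theta)=|\sigma_\Theta|+2r_\Theta,\qquad r_\Theta=r(\Theta\cap\sigma_\Theta^\perp).\]
Let $\Sigma_\Theta$ be a stable set given by \emph{Lemma \ref{lem:cycles}} for the closed set $\Theta\cap\sigma_\Theta^\perp$. The join $J_\Theta=\sigma_\Theta\cup\Sigma_\Theta$ is stable.

If $g\in\Theta\setminus\sigma_\Theta$, then $J_\Theta\not\subseteq\st(g)$. Otherwise $g\notin\Sigma_\Theta$, as $\Sigma_\Theta$ is not a cone, and the clique $\sigma_\Theta\cup\{g\}$ would give a larger value of $\mu(\Theta)$.

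\begin{definition}
A tame $g$-function $f$ is \emph{admissible} if, for each large block $\Theta$ with $g\in\Theta\setminus\sigma_\Theta$ and each free $x\in X(\Theta)$, the value $f(x)$ equals the value of $f$ on $J_\Theta\setminus\st(g)$.
\end{definition}

If $f$ is admissible, then
\begin{equation}\label{eq:constant}
f\text{ is constant on }(J_\Theta\cup\{x\})\setminus\st(g)\text{ for every large }\Theta\text{ and every free }x\in X(\Theta).
\end{equation}
For $g\notin\Theta$ this follows from \emph{Lemma \ref{lem:closed} (ii)}, and for $g\in\sigma_\Theta$ it holds because $J_\Theta\subseteq\st(g)$.

Let $Q\leq\T_\Gamma$ be generated by the classes of all $\pi(g,f)$ with $g\in V_0$ and $f$ admissible.

\begin{proposition}\label{prop:abelian}
The group $Q$ is free abelian of rank at least
\[D_\F(\Gamma)-\sum_{\Theta\text{ large}}2r_\Theta\big(k(\Theta)-k_0(\Theta)\big).\]
\end{proposition}

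\begin{proof}
Consider generators $\pi(g,f)$ and $\pi(h,f')$. They commute if $g,h$ are equal or adjacent. Otherwise, add constants so that $f(h)=f'(g)=0$. Both automorphisms now fix $g$ and $h$, so they commute provided that no vertex $x$ is moved by both.

By \emph{Lemma \ref{lem:disjoint}}, such an $x$ would be free, with $g,h\in\Theta=\lk(x)^\perp$. One of $g,h$, say $g$, is not in $\sigma_\Theta$. Choose $t\in J_\Theta\setminus\st(g)$. Then $f(t)=f(x)\neq0$, so $t\notin\st(h)$. Now \eqref{eq:constant} gives $f'(t)=f'(x)\neq0$. As $t\in V_0$, this contradicts \emph{Lemma \ref{lem:disjoint}}. So $Q$ is abelian.

Suppose that a product $\prod_g\pi(g,f_g)$ equals $\ad_u$. The commutators of the non-adjacent pairs of vertices form a basis of $\gamma_2(A_\Gamma)/\gamma_3(A_\Gamma)$ \cite[\S3]{Wade}. Comparing the images of $v$ modulo $\gamma_3(A_\Gamma)$ shows that $f_g(v)$ is the exponent sum of $g$ in $u$. Thus each $f_g$ is constant. It follows that $Q$ is the direct sum, over $g\in V_0\setminus Z(V)$, of the free abelian groups of admissible $g$-functions modulo constants.

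To bound their ranks we count unknowns and equations, one block at a time. There is an unknown for each component of $\Gamma\setminus\st(g)$, which we assign to its level. A large block $\Theta\ni g$ gives $(m'-1)+(k-k_0)$ unknowns, by \emph{Lemma \ref{lem:levels} (ii)}. Tameness at $\Theta$ imposes:
\begin{itemize}
\item no equations if $g\in\tau_{K_*}$;
\item $m'-2$ equations if $g\in\tau_K$ with $K\neq K_*$;
\item $m'-1$ equations otherwise.
\end{itemize}
Admissibility imposes $k-k_0$ more, unless $g\in\sigma_\Theta$. Summed over $g\in\Theta\cap V_0$, the number of unknowns minus the number of equations is
\[(m'-1)\,\omega(\Theta)+\sum_{K\neq K_*}|\tau_K|+(k-k_0)|\sigma_\Theta|.\]
Here $\sum_K|\tau_K|=\sum_i\omega(K_i\cap\Theta)+k_0$.

We must also subtract one for each $g\in V_0\setminus Z(V)$, to account for the constants. Charge this to the block $\lk(g)^\perp$. A non-central small block then contributes $m-1$. A large block is charged $k_0$, so it contributes
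\[\sum_i\omega(K_i\cap\Theta)+(m+k_0-2)\,\omega(\Theta)+(k-k_0)\big(\mu(\Theta)-2r_\Theta\big).\]
By \eqref{eq:delta} and \eqref{eq:eps}, this equals $\delta_\F(\Theta)-2r_\Theta(k-k_0)$.
\end{proof}

\begin{theorem}\label{thm:lower}
The group $\T_\Gamma$ contains a copy $C$ of the commutator subgroup of a right-angled Coxeter group with $\cd_\F(C)\geq D_\F(\Gamma)$.
\end{theorem}

\begin{proof}
For a free vertex $x\in X(\Theta)$, write $\Sigma_x=\Sigma_\Theta$. Let $C_x\leq[A_{\Sigma_x},A_{\Sigma_x}]$ be the copy of $C_{\Sigma_x}$ from \emph{Lemma \ref{lem:coxeter}}, and put
\[H=\prod_{x\text{ free}}(C_x\times C_x).\]
As $\Sigma_x\subseteq\lk(x)^\perp\cap V_0$, an element $(u,w)\in C_x\times C_x$ defines an automorphism which sends $x$ to $u^{-1}xw$ and fixes the other vertices. These automorphisms all fix $V_0$, so together they give a homomorphism $H\to\IA_\Gamma$.

Fix a free vertex $x$. By \eqref{eq:constant}, each generator of $Q$ has a representative $\pi(g,f)$ fixing $\Sigma_x\cup\{x\}$. Since $g\neq x$, this representative commutes with $C_x\times C_x$. We therefore have a homomorphism $Q\times H\to\T_\Gamma$.

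To see that it is injective, suppose that the outer class of an element $(u_x,w_x)_x\in H$ lies in $Q$. This element then acts on $A_{\Sigma_x}*\langle x\rangle$ as conjugation by some $c$. After retracting, we may assume that $c\in A_{\Sigma_x}*\langle x\rangle$. If $\Sigma_x=\emptyset$, then $C_x$ is trivial. Otherwise $c$ centralises the non-trivial centreless free factor $A_{\Sigma_x}$, so $c=1$. Then $u_x^{-1}xw_x=x$, which forces $u_x=w_x=1$.

Let $C=Q\times H$. By \emph{Proposition \ref{prop:abelian}}, \emph{Lemma \ref{lem:coxeter}} and the K\"unneth formula, $C$ has non-zero homology in some degree at least $D_\F(\Gamma)$. Finally, $\Z$ is the commutator subgroup of the infinite dihedral group, and the class of groups $C_\Sigma$ is closed under direct products.
\end{proof}

\subsection{The dimension formula}\label{ss:proofA}

We can now deduce \emph{Theorem \ref{A}}.

\begin{theorem}\label{thm:main}
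For every field $\F$ we have $\cd_\F(\T_\Gamma)=D_\F(\Gamma)$, and $\cd_\Z(\T_\Gamma)=\max_pD_{\F_p}(\Gamma)$. If $R$ is $\Z$ or a field, then $\cd_R(\T_\Gamma)$ is attained by a subgroup as in \emph{Theorem \ref{thm:lower}}, and
\[\cd_R(\IA_\Gamma)=\cd_R(\T_\Gamma)+\omega(V)-|Z(V)|.\]
\end{theorem}

\begin{proof}
Over a field, the formula follows from \emph{Theorems \ref{thm:upper}} and \emph{\ref{thm:lower}}. Let $d=\max_pD_{\F_p}(\Gamma)$. The subgroup constructed for a maximising prime has integral dimension at least $d$. We must show that $\cd_\Z(\T_\Gamma)\leq d$.

The universal coefficient theorem gives $r_\Q\leq r_{\F_p}$ and $r_\Z=\max_pr_{\F_p}$, and the same relations hold for $\mu$. Suppose that $d=D_\Q(\Gamma)$. Then $\mu_{\F_p}(\Theta)=\mu_\Q(\Theta)$ for all $p$ and all large blocks with $k(\Theta)>0$. So $D_\Z(\Gamma)=d$, and \emph{Theorem \ref{thm:upper}} applies.

Suppose instead that $d>D_\Q(\Gamma)$. Choose distinct primes $p_1,\dots,p_s$, with $s\geq2$, including every prime which occurs in the torsion of the integral cohomology of a subset of $V$. Let $R_0$ be obtained from $\Z$ by inverting all of them, and $R_i$ by inverting all except $p_i$. Then $r_{R_0}=r_\Q$ and $r_{R_i}=r_{\F_{p_i}}$ on subsets of $V$. By \emph{Theorem \ref{thm:upper}}, we have $\cd_{R_0}(\T_\Gamma)<d$ and $\cd_{R_i}(\T_\Gamma)\leq d$. Consider
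\[0\longrightarrow\Z\longrightarrow\bigoplus_{i=1}^sR_i\longrightarrow R_0^{\,s-1}\longrightarrow0,\]
where the maps are the diagonal and $(a_i)\mapsto(a_i-a_s)_{i<s}$. Localising at each prime shows that this sequence is exact. As $R_0$ is flat, it stays exact after tensoring with any $\Z\T_\Gamma$-module $M$. We get an exact sequence
\[H^d(\T_\Gamma;R_0\otimes M)^{s-1}\longrightarrow H^{d+1}(\T_\Gamma;M)\longrightarrow\bigoplus_iH^{d+1}(\T_\Gamma;R_i\otimes M),\]
whose outer terms vanish. Hence $\cd_\Z(\T_\Gamma)\leq d$.

The kernel of $\IA_\Gamma\to\T_\Gamma$ is $\Inn(A_\Gamma)\cong A_{V\setminus Z(V)}$. It is of type F and has dimension $\omega(V)-|Z(V)|$ over $\Z$ and over every field. This gives the upper bound for $\IA_\Gamma$. For the lower bound, apply \S\ref{ss:cd} (iv) to the preimage of the subgroup $C$.
\end{proof}

\section{Application: Arbitrarily large gaps between integral and rational dimension}\label{s:gap}

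Bestvina--Mess \cite{BM} used the projective plane to construct groups whose rational and integral dimensions differ. It has the same effect in our formula. Let $\Gamma_k$ be the disjoint union of $k\geq1$ vertices and the $1$-skeleton of a flag triangulation of $\mathbb{RP}^2$.

\begin{corollary}\label{cor:gap}
We have $\cd_\Z(\T_{\Gamma_k})-\cd_\Q(\T_{\Gamma_k})=k$. Every polycyclic subgroup of $\T_{\Gamma_k}$ has Hirsch length at most $\cd_\Z(\T_{\Gamma_k})-k$.
\end{corollary}

\begin{proof}
The vertex set $V$ is a large block with $k(V)=k$. Every other block lies in the link of a vertex of the triangulation. Such a link is a circle, so these blocks make the same contribution over every field.

In the definition of $\mu_\F(V)$, a vertex of the triangulation gives the value $5$, an edge gives $4$, a triangle gives $3$, and an isolated vertex gives $1$. The empty clique gives $2r_\F(V)$. This is $6$ in characteristic $2$. In any other characteristic it is $4$, since there are no non-zero $2$-cycles. So $\mu_\F(V)$ is $6$ in characteristic $2$ and $5$ otherwise, and \emph{Theorem \ref{thm:main}} gives the first statement. The second holds because the Hirsch length of a torsion-free polycyclic group is its rational cohomological dimension.
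\end{proof}

\section{Application: Finite classifying spaces}\label{s:typeF}

\begin{theorem}\label{thm:typeF}
If $A_\Gamma$ has a commutator transvection, then some $H_i(\T_\Gamma;\Q)$ is infinite-dimensional. Otherwise $\T_\Gamma$ is of type F.
\end{theorem}

\begin{proof}
Suppose first that there are no commutator transvections. By \emph{Theorem \ref{thm:Day}}, $\T_\Gamma$ is then the group of outer automorphisms fixing the conjugacy class of every vertex. This is a relative outer automorphism group in the sense of Day--Wade. The level $3$ congruence subgroup of any such group is of type F \cite[Theorem B, in the relative form proved in \S5]{DW}. As $\T_\Gamma$ acts trivially on homology, it equals its congruence subgroup.

Now suppose that there is a commutator transvection $x\mapsto x[u,v]$. Choose it so that the block $\Theta=\lk(x)^\perp$ is minimal. The set $\Delta=X(\Theta)\cup\{u,v\}\subseteq\Theta$ has no edges, and $n=|\Delta|\geq3$.

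By \emph{Lemma \ref{lem:closed}}, the generators of $\T_\Gamma$ preserve $A_\Theta$ up to conjugacy. The normaliser of $A_\Theta$ acts on it by inner automorphisms, so restriction gives a homomorphism $\T_\Gamma\to\T_\Theta$. A partial conjugation preserves the conjugacy class of each vertex. If a commutator transvection moves $y\in\Theta$, then $\lk(y)^\perp\subseteq\Theta$, so $y\in X(\Theta)$ by minimality. Hence the image of $\T_\Gamma$ preserves the normal closure of $\Theta\setminus\Delta$ in $A_\Theta$. Passing to the quotient gives a homomorphism
\[q\colon\T_\Gamma\to\T_\Delta=\T_n.\]

Take $u,v$ as the first two basis elements of $F_n=A_\Delta$. The other basis elements lie in $X(\Theta)$, so their links commute with $u$ and $v$. Elements of $B_n$ therefore extend by the identity on $V\setminus\Delta$ to elements of $\IA_\Gamma$. Thus the map $B_n\to\T_n$ factors through $q$. By \emph{Theorem \ref{thm:BBM}}, the group $H_{2n-4}(\T_\Gamma;\Q)$ is infinite-dimensional.
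\end{proof}

\end{document}
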